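\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\title[Harmonic functions for Coxeter orthant walks]{Harmonic functions for Coxeter orthant walks and the exact range of the compensation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random walks with small negative jumps and interior drift, killed on leaving an orthant of arbitrary dimension. Such a walk has a natural family of non-negative harmonic functions, which contains the escape probability. We prove that these functions are series of product forms, as produced by the compensation approach, if and only if any two coordinates either form a singular walk or satisfy a dihedral closing condition. The involutions of the kernel then generate a Coxeter group, which may be infinite and act nonlinearly, and the harmonic functions are given by an absolutely convergent Weyl formula. For one walk in the octant, the escape probability is an alternating sum over all Markov triples. These results answer questions of Hoang, Raschel and Tarrago.
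\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Escape probabilities in closed form}
Let $S(n)=X(1)+\cdots+X(n)$ be a random walk on $\Z^d$, $d\geq2$, with increments distributed as $X=(X_1,\ldots,X_d)$. For $x\in\Z_{>0}^d$, set
\[
\tau_x=\inf\{n\geq0: x+S(n)\notin\Z_{>0}^d\}.
\]
When the drift has positive coordinates, the escape probability $\PP(\tau_x=\infty)$ is a non-zero harmonic function of the killed walk. Hoang, Raschel and Tarrago \cite{HRT} computed it for \emph{singular} planar walks, which satisfy $X_1,X_2\geq-1$ and $X_1+X_2\geq0$. Using the compensation approach of \cite{AWZ}, they wrote it, together with a one-parameter family of harmonic functions, as a series of product forms
\begin{equation}\label{eq:ansatz}
\sum_n c_n\alpha_n^x,\qquad\text{where }\alpha^x:=\alpha_1^{x_1}\cdots\alpha_d^{x_d}.
\end{equation}
They asked which models have harmonic functions of this form, and whether the method survives in higher dimension. We answer both questions for walks with small negative jumps.

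\subsection*{Overview of the results (Part~\ref{part:formula})}
We introduce a class of walks, called Coxeter walks, defined by a condition on each pair of coordinates. Theorem~\ref{thm:weyl} expresses their harmonic functions as alternating sums over a Coxeter group. The walk need not have any symmetry, and the group may have exponential growth.

Here is an example. Give probability $\frac13$ to each of the steps $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$. Then
\begin{equation}\label{eq:markov}
\PP(\tau_{(i,j,k)}=\infty)=\sum_{a^2+b^2+c^2=3abc}\frac{(-1)^{\ell(a,b,c)}}{a^i\,b^j\,c^k}
=1-\frac1{2^i}-\frac1{2^j}-\frac1{2^k}+\frac1{2^i5^j}+\cdots.
\end{equation}
The sum runs over all solutions of the Markov equation in $\Z_{>0}^3$, and $\ell(a,b,c)$ is the number of Vieta moves needed to reach $(a,b,c)$ from $(1,1,1)$. As $k\to\infty$ only the triples with $c=1$ remain, and one recovers the Fibonacci formula of \cite{HRT}.

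\subsection*{Overview of the results (Part~\ref{part:converse})}
We then prove the converse (Theorem~\ref{thm:converse}): if the harmonic functions are series \eqref{eq:ansatz}, then the walk is a Coxeter walk. We do not assume that the series comes from a compensation procedure. Its bases may be arbitrary bounded real vectors, and a discrete set of complex bases is allowed too.

In the quarter plane we characterize the walks for which the escape probability alone has the form \eqref{eq:ansatz}, see Theorem~\ref{thm:pointwise}. For small steps, the walk must be singular, or an explicit angle must equal $\pi/m$ for an integer $m$. Finiteness of the group of the walk is neither necessary nor sufficient.

\subsection*{Random walks in the orthant}
We make the following assumptions throughout.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $X_i\geq-1$ almost surely and $\PP(X_i=-1)>0$, for all $i$ \textit{(small negative jumps)};
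\item\label{H2} $\EE X_i>0$ for all $i$ \textit{(interior drift)};
\item\label{H3} no two coordinates of $X$ are almost surely proportional \textit{(non-degeneracy)};
\item\label{H4} $\Lambda(\theta):=\EE e^{\langle\theta,X\rangle}$ is finite in a neighborhood of $D:=\{\Lambda\leq1\}$ \textit{(exponential moments)}.
\end{enumerate}
Positive jumps may be unbounded, and no irreducibility is required. Vectors are compared coordinatewise, $(e_i)$ is the standard basis and $\one=(1,\ldots,1)$. Put $\Gamma=\{\Lambda=1\}$ and
\[
A_i=\{\theta\in\Gamma:\partial_i\Lambda(\theta)>0\},\qquad
A_i^-=\{\theta\in\Gamma:\partial_i\Lambda(\theta)<0\},\qquad
\mathcal C=A_1\cap\cdots\cap A_d.
\]
For $\theta\in\Gamma$, let $\PP_\theta$ be the law of the walk with step probabilities $e^{\langle\theta,v\rangle}\PP(X=v)$. Its drift is $\nabla\Lambda(\theta)$. The harmonic functions that we study are
\begin{equation}\label{eq:h}
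h_\theta(x)=e^{\langle\theta,x\rangle}\,\PP_\theta(\tau_x=\infty),\qquad\theta\in\mathcal C.
\end{equation}
We have $0\in\mathcal C$, and $h_0$ is the escape probability. Up to normalization, the $h_\theta$ are the limits of the Martin kernel in interior directions, both for singular planar walks \cite{HRT} and under irreducibility assumptions \cite{IRL,IR}. We shall not need this fact.

\subsection*{Compensation and Coxeter walks}
For $\theta\in\Gamma$, the line $\theta+\R e_i$ meets $\Gamma$ in exactly one other point $\sigma_i\theta$, unless $\partial_i\Lambda(\theta)=0$, in which case we set $\sigma_i\theta=\theta$. A compensation step consists in subtracting $e^{\langle\sigma_i\theta,x\rangle}$ from $e^{\langle\theta,x\rangle}$, which cancels the values on the wall $x_i=0$. We call the move $\theta\to\sigma_i\theta$ \emph{descending} if it strictly lowers the $i$-th coordinate, that is, if $\theta\in A_i$.

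Let $i\neq j$ and $\theta\in A_i\cap A_j$. The two \emph{staircases} issued from $\theta$ are the sequences
\[
\theta,\ \sigma_i\theta,\ \sigma_j\sigma_i\theta,\ \sigma_i\sigma_j\sigma_i\theta,\ \ldots
\qquad\text{and}\qquad
\theta,\ \sigma_j\theta,\ \sigma_i\sigma_j\theta,\ \sigma_j\sigma_i\sigma_j\theta,\ \ldots
\]
The pair $\{i,j\}$ \emph{closes at $\theta$ in $m$ steps} if the first $m$ moves of both staircases are descending and lead to the same point; see Figure~\ref{fig:stairs}. That point lies in $A_i^-\cap A_j^-$, so the integer $m\geq2$ is unique.

\begin{defn}
The pair $\{i,j\}$ is \emph{singular} if $X_i+X_j\geq0$ almost surely, and we then set $m_{ij}=\infty$. It is \emph{periodic} if, for some $m$, it closes in $m$ steps at every point of $A_i\cap A_j$, and we then set $m_{ij}=m$. The walk is a \emph{Coxeter walk} if every pair is singular or periodic.
\end{defn}

\begin{figure}[ht]
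\centering
\begin{tikzpicture}[scale=0.5]
\draw[blue,domain=0:360,samples=90,variable=\t] plot ({2.6458*cos(\t)+1.5275*sin(\t)},{2.6458*cos(\t)-1.5275*sin(\t)});
\draw[->,thick] (3,2)--(-1,2)--(-1,-3)--(-2,-3);
\draw[->,thick,dashed] (3,2)--(3,1)--(-2,1)--(-2,-3);
\fill (3,2) circle (3pt) node[right]{$\theta$};
\begin{scope}[xshift=14cm,yshift=3cm]
\draw[blue,domain=-3.1:3.1,samples=70,variable=\t] plot ({(\t)*(1-(\t))/2},{-(\t)*(1+(\t))/2});
\draw[->,thick] (0,0)--(-1,0)--(-1,-3)--(-6,-3);
\draw[->,thick,dashed] (0,0)--(0,-1)--(-3,-1)--(-3,-6);
\fill (0,0) circle (3pt) node[right]{$\theta$};
\end{scope}
\end{tikzpicture}
\caption{Schematic sections of $\Gamma$. Left: the staircases close in three steps. Right: for a singular pair, they descend forever.}
\label{fig:stairs}
\end{figure}

\subsection*{Related literature on alternating formulas}
Sums over a Weyl group acting linearly are classical for reflectable walks and Brownian motion \cite{GZ,BBO}, and they extend to path models built from Kac--Moody algebras \cite{LLP}. For small steps, the $\sigma_i$ generate the group of the walk of \cite{FIM}. Its relation to reflection groups is studied in \cite{GHR,EHR}, and finite Coxeter groups govern harmonic polynomials at zero drift \cite{HR}.

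The closest work in higher dimension is that of van Houtum, Adan, Wessels and Zijm \cite{vH}, on stationary distributions of nearest-neighbor walks. Their condition corresponds to all pairs being singular. For small steps and in that case, our formula for $h_0$ is a dual form of their result (see the first item below). Theorem~\ref{thm:weyl} allows arbitrary positive jumps and mixtures of finite and infinite $m_{ij}$. In the converse direction, conditions for the invariant measure of a reflected nearest-neighbor planar walk to be a sum of positive geometric terms appear in \cite{CBG,AD}.

Our construction of the chambers follows Tits's classical induction \cite[\S5.4]{Hum}, and the closing condition is a nonlinear analogue of the polygon property of the numbers game \cite{Er}. The main new ingredients are a polynomial bound on the orbits (Section~\ref{sec:growth}) and a probabilistic obstruction to the existence of a series (Section~\ref{sec:obstruction}).

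\subsection*{Applications and open questions}
\begin{itemize}
\item Consider $d$ queues with $Q(n+1)=\max(Q(n)-X(n+1),0)$ coordinatewise. By Loynes's argument \cite{Lo}, their stationary law is that of $(\sup_n(-S_i(n)))_{i}$, so that $\PP(Q_i<x_i\text{ for all }i)=h_0(x)$. Theorem~\ref{thm:weyl} thus solves these systems for all Coxeter walks.
\item It was noticed in \cite{HRT} that the planar formula resembles the one for space-time Brownian motion $(t,B_t)$ in an affine Weyl chamber \cite{Def}. The distances $B_t$ and $t-B_t$ to the two walls have an increasing sum, so they are the continuous analogue of a singular pair. In both cases the sum runs over the infinite dihedral group. For Brownian motion, $\Gamma$ is a parabola and the $\sigma_i$ are affine maps.
\item Three questions are left open. We do not list the Coxeter groups that occur. For $d\geq3$ and a single $\theta$, we obtain only a necessary condition for $h_\theta$ to be a series. Finally, for larger negative jumps we only exclude positive bases (Remark~\ref{rem:large}).
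\end{itemize}

\part{Constructing harmonic functions via a nonlinear Weyl formula}
\label{part:formula}

\section{Action of the Coxeter group and convergence of the series}

To a Coxeter walk we attach the Coxeter group
\[
W=\langle s_1,\ldots,s_d : s_i^2=1,\ (s_is_j)^{m_{ij}}=1\text{ if }m_{ij}<\infty\rangle,
\]
with length function $\ell$. An index $i$ is a \emph{descent} of $w\in W$ if $\ell(s_iw)<\ell(w)$. This section is devoted to the following result.

\begin{thm}\label{thm:weyl}
For a Coxeter walk, $s_i\mapsto\sigma_i$ defines a faithful action of $W$ on $\Gamma$. For every $\theta\in\mathcal C$, we have
\begin{equation}\label{eq:count}
\#\{w\in W:|w\theta|\leq R\}=O(R^d),\qquad R\to\infty,
\end{equation}
and for every $x\in\Z_{>0}^d$,
\begin{equation}\label{eq:weyl}
h_\theta(x)=\sum_{w\in W}(-1)^{\ell(w)}e^{\langle w\theta,x\rangle},
\end{equation}
the series being absolutely convergent.
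\end{thm}

\subsection{Geometry of the level set}
The two lemmas of this subsection hold for any walk satisfying \ref{H1}--\ref{H4}.

\begin{lem}\label{lem:geometry}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:rec} If $D$ contains a half-line with direction $v$, then $\langle v,X\rangle\leq0$ almost surely.
\item\label{it:conn} The set $\Gamma=\partial D$ is a connected real-analytic hypersurface, and
\begin{equation}\label{eq:support}
\langle\nabla\Lambda(\theta),\eta-\theta\rangle\leq\Lambda(\eta)-1\leq0,\qquad\theta\in\Gamma,\ \eta\in D.
\end{equation}
\item\label{it:graph} The sets $A_i$ and $A_i^-$ are the graphs, in the direction $e_i$, of analytic functions $\varphi_i^+>\varphi_i^-$ on the same open convex subset of $\R^{d-1}$. The function $\varphi_i^-$ is convex.
\item\label{it:analytic} Each $\sigma_i$ is an analytic involution of $\Gamma$.
\end{enumerate}
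\end{lem}

\begin{proof}
If $\PP(\langle v,X\rangle>0)>0$, then $\Lambda(\theta+tv)\to\infty$ as $t\to\infty$. This proves \ref{it:rec}.

The set $D$ is closed and convex, $\Lambda$ is analytic near $D$, and \eqref{eq:support} follows from convexity. By \ref{H2}, $\Lambda(-\epsilon\one)<1$ for small $\epsilon>0$. Hence $\nabla\Lambda\neq0$ on $\Gamma$, and $\Gamma=\partial D$ is an analytic hypersurface. The boundary of a closed convex set with non-empty interior is connected unless the set is a slab. If $D$ were a slab, \ref{it:rec} would confine $X$ to a line, contrary to \ref{H3}. This proves \ref{it:conn}.

Since $X_i$ takes both signs, $\Lambda$ tends to infinity at both ends of any line parallel to $e_i$, and it is strictly convex on that line where finite. The implicit function theorem gives \ref{it:graph}, the common domain being the projection of the interior of $D$.

Finally, for $\theta\in\Gamma$ we have $\Lambda(\theta+te_i)-1=t\Phi(\theta,t)$, where $\Phi(\theta,t)=\int_0^1\partial_i\Lambda(\theta+ste_i)\,ds$. Thus $\sigma_i\theta=\theta+te_i$, with $t$ the unique zero of $\Phi(\theta,\cdot)$. As $\partial_t\Phi>0$, this zero depends analytically on $\theta$.
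\end{proof}

By a \emph{section} for the pair $\{i,j\}$ we mean the intersection with a plane parallel to $e_i$ and $e_j$.

\begin{lem}\label{lem:pairs}
Let $i\neq j$ and $\theta\in A_i\cap A_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:sing} If $\{i,j\}$ is singular, then all moves of both staircases issued from $\theta$ are descending. Conversely, if all moves of one of them are descending, then $\{i,j\}$ is singular.
\item\label{it:compact} If $\{i,j\}$ closes at $\theta$, then all sections of $D$ for this pair are compact.
\end{enumerate}
\end{lem}

\begin{proof}
For a singular pair, $\partial_i\Lambda+\partial_j\Lambda>0$ on $\Gamma$ by \ref{H3}. Hence $A_i^-\subset A_j$ and $A_j^-\subset A_i$, so a descending move is always followed by another one.

Conversely, suppose that a staircase descends forever. If it were bounded, it would converge to a point of $\Gamma$ fixed by $\sigma_i$ and $\sigma_j$. This point would minimize $\Lambda$ on $\theta+\R e_i+\R e_j$, whereas $\Lambda<1$ between $\theta$ and $\sigma_i\theta$. So the staircase is unbounded, and $D$ contains a half-line with direction $-(ae_i+be_j)\neq0$, where $a,b\geq0$. By Lemma~\ref{lem:geometry}\ref{it:rec}, $aX_i+bX_j\geq0$, and \ref{H1} forces $a,b>0$. Therefore $X_i=-1$ implies $X_j\geq1$, and vice versa. The pair is singular.

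If the pair closes at $\theta$, consider the vectors $(\partial_i\Lambda,\partial_j\Lambda)$ at $\theta$, $\sigma_i\theta$, $\sigma_j\theta$ and the common endpoint. There is one in each open quadrant. By \eqref{eq:support}, the direction of a half-line contained in a section of $D$ has a non-positive scalar product with all four, which is impossible.
\end{proof}

\subsection{Construction of the chambers}
For the rest of this section the walk is a Coxeter walk. If $m_{ij}<\infty$, then $(\sigma_i\sigma_j)^{m_{ij}}$ is the identity on the non-empty open set $A_i\cap A_j$, hence on $\Gamma$ by analytic continuation. So $W$ acts on $\Gamma$.

\begin{prop}\label{prop:tits}
Let $\theta\in\mathcal C$ and $w\in W$. Then $w\theta\in A_i^-$ if $i$ is a descent of $w$, and $w\theta\in A_i$ otherwise. Consequently $w\theta\leq\theta$, and the sets $w\,\mathcal C$ are pairwise disjoint.
\end{prop}

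\begin{proof}
We show by induction on $\ell(w)$ that $w\theta\in A_i$ if $i$ is not a descent. The other case follows on replacing $w$ by $s_iw$.

The claim is clear for $w=1$. Otherwise, let $j$ be a descent of $w$, and let $v$ be the shortest element of the coset $\langle s_i,s_j\rangle w$. Recall that $\ell(uv)=\ell(u)+\ell(v)$ for all $u\in\langle s_i,s_j\rangle$, see \cite[\S5.12]{Hum}. Since $\ell(v)<\ell(w)$, the induction hypothesis gives $v\theta\in A_i\cap A_j$. Write $w=uv$. Then $\ell(s_iu)=\ell(u)+1$, so $s_iu$ is an alternating word of length at most $m_{ij}$. The move $w\theta\to\sigma_iw\theta$ is therefore among the first $m_{ij}$ moves of a staircase issued from $v\theta$. It is descending, by periodicity or by Lemma~\ref{lem:pairs}\ref{it:sing}. Hence $w\theta\in A_i$.

All moves along a reduced word are thus descending, which gives $w\theta\leq\theta$. Any $w\neq1$ has a descent, so $w\,\mathcal C\cap\mathcal C=\emptyset$.
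\end{proof}

\subsection{Growth of the orbits}\label{sec:growth}
The number of elements of length $n$ may grow exponentially, while some of the corresponding terms in \eqref{eq:weyl} decay only geometrically in $n$. We therefore count the points of an orbit by a volume argument. The first step is a Harnack inequality which is uniform over the group.

\begin{lem}\label{lem:harnack}
Every $\theta\in\mathcal C$ has an open neighborhood $U\subset\mathcal C$ such that, for some $b\in\R^d$,
\[
0\leq b-w\theta'\leq3\,(b-w\theta),\qquad\theta'\in U,\ w\in W.
\]
\end{lem}

\begin{proof}
The midpoint of $[\sigma_k\theta,\theta]$ is interior to $D$. Hence, if $\epsilon>0$ is small and $b=\theta+2\epsilon\one$, then for each $k$ there is a point $\eta^k\in D$ with
\begin{equation}\label{eq:eta}
\eta^k_k\leq b_k\qquad\text{and}\qquad\eta^k_j=b_j\quad(j\neq k).
\end{equation}
Choose $U$ so small that $\theta$ is joined to each $\theta'\in U$ by a smooth path $\theta(t)\in\mathcal C$, $0\leq t\leq1$, with $|\dot\theta_k(t)|\leq\epsilon$ for all $k$. Set $u^w(t)=b-w\theta(t)$. By Proposition~\ref{prop:tits}, $u^w(t)\geq b-\theta(t)\geq\epsilon\one$. We claim that
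\begin{equation}\label{eq:diff}
|\dot u^w_k(t)|\leq u^w_k(t)\qquad\text{for all }w,\ k,\ t.
\end{equation}
The lemma follows by integration.

We argue by induction on $\ell(w)$, the case $w=1$ being clear. Let $w\neq1$. If $w$ has a descent $j\neq k$, then $u^w_k=u^{s_jw}_k$, because $\sigma_j$ changes only the $j$-th coordinate. The induction hypothesis then applies.

It remains to treat the case where $k$ is the only descent of $w$. By the previous case, \eqref{eq:diff} holds for all coordinates $j\neq k$ of $u^w$. By Proposition~\ref{prop:tits}, the vector $g=\nabla\Lambda(w\theta(t))$ satisfies $g_k<0$ and $g_j>0$ for $j\neq k$. Since $\langle g,\dot u^w\rangle=0$, we get
\[
|g_k|\,|\dot u^w_k|\leq\sum_{j\neq k}g_ju^w_j\leq|g_k|\bigl(\eta^k_k-(w\theta(t))_k\bigr)\leq|g_k|\,u^w_k.
\]
The middle inequality is \eqref{eq:support} for the points $w\theta(t)$ and $\eta^k$, combined with \eqref{eq:eta}.
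\end{proof}

Let $\omega$ be the measure on $\Gamma$ with density $1/|\nabla\Lambda|$ with respect to surface measure. For small steps it is the classical invariant measure of the group. With larger positive jumps invariance fails, but \ref{H1} leaves an inequality in the direction that we need.

\begin{lem}\label{lem:volume}
For $\theta\in A_i$ we have $|\partial_i\Lambda(\sigma_i\theta)|\leq\partial_i\Lambda(\theta)$, with equality if $X_i\leq1$ almost surely. Consequently $\omega(\sigma_iB)\geq\omega(B)$ for every Borel set $B\subset A_i$.
\end{lem}

\begin{proof}
Write $f(t)=\Lambda(\theta+te_i)=\sum_{k\geq-1}a_ke^{kt}$, with $a_k\geq0$, and $\sigma_i\theta=\theta+t_0e_i$, with $t_0<0$. We have $f\leq1$ on $[t_0,0]$, with equality at both ends. Moreover
\[
f'''(t)-f'(t)=\sum_{k\geq-1}(k^3-k)a_ke^{kt}\geq0,
\]
and this sum vanishes if $X_i\leq1$. Integration by parts gives
\[
\tfrac12\bigl(f'(0)^2-f'(t_0)^2\bigr)=\int_{t_0}^0(1-f)(f'''-f')\,dt,
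\]
which proves the first assertion. On both graphs $A_i$ and $A_i^-$, we have $\omega=d\zeta/|\partial_i\Lambda|$, where $\zeta$ denotes the $d-1$ coordinates preserved by $\sigma_i$. The second assertion follows.
\end{proof}

\subsection{Proof of the Weyl formula}
On $\{\tau_x<\infty\}$, let $Y=x+S(\tau_x)$ be the exit point. By \ref{H1}, its coordinates are non-negative and at least one of them is zero. If $\eta\in\Gamma\setminus\mathcal C$, then under $\PP_\eta$ some coordinate of the walk is non-degenerate with non-positive drift, so $\PP_\eta(\tau_x<\infty)=1$. For any walk satisfying \ref{H1}--\ref{H4}, the change of measure therefore gives
\begin{equation}\label{eq:exit}
\EE\bigl(e^{\langle\eta,Y\rangle},\tau_x<\infty\bigr)=e^{\langle\eta,x\rangle}\PP_\eta(\tau_x<\infty)=
\begin{cases}
e^{\langle\eta,x\rangle}-h_\eta(x)&\text{if }\eta\in\mathcal C,\\
e^{\langle\eta,x\rangle}&\text{if }\eta\in\Gamma\setminus\mathcal C.
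\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The action is faithful by Proposition~\ref{prop:tits}.

Let $B_R$ be the ball of radius $R$ centered at $0$. Since $D$ is convex, the area of $\Gamma\cap B_R$ is at most that of $\partial B_R$. Applying \eqref{eq:support} to a fixed interior point of $D$ gives $|\nabla\Lambda(\eta)|\geq c/(1+|\eta|)$ on $\Gamma$, for some $c>0$. Hence $\omega(\Gamma\cap B_R)=O(R^d)$.

Take $U$ as in Lemma~\ref{lem:harnack}. The sets $wU$ are pairwise disjoint. By Proposition~\ref{prop:tits} and Lemma~\ref{lem:volume}, applied along a reduced word, $\omega(wU)\geq\omega(U)>0$. If $|w\theta|\leq R$, then $wU\subset B_{3R+4|b|}$. This proves \eqref{eq:count}.

Let $x\in\Z_{>0}^d$. Since $w\theta\leq\theta$, we have $\langle\theta-w\theta,x\rangle\geq|\theta-w\theta|$, so \eqref{eq:count} implies $\sum_we^{\langle w\theta,x\rangle}<\infty$. Summing \eqref{eq:exit} over the orbit, we get
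\[
\EE\Bigl(\sum_{w\in W}e^{\langle w\theta,Y\rangle},\tau_x<\infty\Bigr)<\infty.
\]
We may thus sum \eqref{eq:exit} with signs. As $w\theta\in\mathcal C$ only for $w=1$,
\[
\sum_{w\in W}(-1)^{\ell(w)}e^{\langle w\theta,x\rangle}-h_\theta(x)
=\EE\Bigl(\sum_{w\in W}(-1)^{\ell(w)}e^{\langle w\theta,Y\rangle},\tau_x<\infty\Bigr).
\]
The inner series converges absolutely almost surely. If $Y_i=0$, its terms of index $w$ and $s_iw$ cancel. The right-hand side is therefore zero.
\end{proof}

\section{Explicit criteria and examples}

\subsection{Dihedral angles of walks with small steps}
Let $\theta\in A_i\cap A_j$, and let $\gamma$ be the section of $\Gamma$ through $\theta$ for the pair $\{i,j\}$. Equip $\gamma$ with the measure $\omega_\gamma$ equal to arc length divided by $|(\partial_i\Lambda,\partial_j\Lambda)|$. When $\gamma$ is compact, define its \emph{dihedral angle} as
\[
\Theta(\gamma)=2\pi\,\frac{\omega_\gamma(\gamma\cap A_i\cap A_j)}{\omega_\gamma(\gamma)}.
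\]
For small steps this is a ratio of elliptic integrals familiar from \cite{FIM}. The closing condition then becomes Coxeter's condition on the angles of a chamber.

\begin{prop}\label{prop:angle}
Assume that $X_i\leq1$ and $X_j\leq1$ almost surely. The pair $\{i,j\}$ closes at $\theta$ in $m$ steps if and only if $\gamma$ is compact and $\Theta(\gamma)=\pi/m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pairs}\ref{it:compact}, we may assume that $\gamma$ is compact. Identify it with the unit circle by means of the normalized measure $\omega_\gamma$. By Lemma~\ref{lem:volume}, $\sigma_i$ and $\sigma_j$ preserve this measure. Each has exactly two fixed points, so they are reflections. The sets $\gamma\cap A_i$ and $\gamma\cap A_j$ are half-circles bounded by the two mirrors, and they meet in an arc of length $\Theta(\gamma)$.

If $\Theta(\gamma)=\pi/m$, this arc is a chamber of the dihedral group of order $2m$, and the staircases close in $m$ steps.

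Conversely, suppose that they close. Their points up to the common endpoint form the whole orbit of $\theta$, so the two reflections generate a finite dihedral group, of order $2n$ say. No point of the orbit is fixed by $\sigma_i$ or $\sigma_j$. Hence $\theta$ lies on no mirror, and the orbit meets every open chamber. The arc is bounded by mirrors and contains only one point of the orbit, so it is a single chamber. Thus $\Theta(\gamma)=\pi/n$, and $n=m$ by the first part.
\end{proof}

All values $m\geq2$ occur. Give probabilities $p,q,q,r$ to the steps $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$, with $p>r>0$ and $q>0$. The angle depends continuously on the parameters, and it equals $\pi/2$ when $pr=q^2$, that is, when the coordinates are independent. It tends to $0$ as $r\to0$ with $q$ fixed. Indeed, $\omega(\mathcal C)$ stays bounded, while the length of $\Gamma$ tends to infinity and $|\nabla\Lambda|\leq\sqrt2$ on $\Gamma$.

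\subsection{Singular walks and Markov triples}
If $X_i+X_j\geq0$ for all $i\neq j$, then the walk is a Coxeter walk, whatever its weights. The group $W$ is the free product of $d$ groups of order two.

For the walk of the introduction, set $(a,b,c)=(e^{-\theta_1},e^{-\theta_2},e^{-\theta_3})$. Then
\[
\Lambda(\theta)=\frac{a^2+b^2+c^2}{3abc},
\]
and $\sigma_1$ is the Vieta move $a\mapsto3bc-a$, with similar expressions for $\sigma_2$ and $\sigma_3$. The orbit of $(1,1,1)$ under these moves is the set of all positive integer solutions of the Markov equation \cite[Ch.~3]{Ai}. So \eqref{eq:markov} is the case $\theta=0$ of Theorem~\ref{thm:weyl}. Started from $(1,1,1)$, the walk is killed at its first step, which yields the identity
\[
\sum_{a^2+b^2+c^2=3abc}\frac{(-1)^{\ell(a,b,c)}}{abc}=1-\frac32+\frac6{10}-\frac6{65}-\frac6{290}+\cdots=0.
\]
In dimension $d\geq3$, the uniform law on the steps $\one-2e_i$ leads in the same way to the Markov--Hurwitz equation $u_1^2+\cdots+u_d^2=d\,u_1\cdots u_d$. The exact growth of its orbits is a delicate matter, see \cite{Za,GMR}.

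\subsection{A ballot problem of mixed type}
Let $d\geq3$ candidates receive independent votes with probabilities $p_1>\cdots>p_d>0$, where $p_1<\frac12$. We ask for the probability that the scores satisfy, at all times,
\begin{equation}\label{eq:ballot}
N_1>N_2>\cdots>N_d\qquad\text{and}\qquad N_1<N_2+\cdots+N_d.
\end{equation}
In words, the ranking never changes and the leader never holds half of the votes.

The coordinates $x_i=N_i-N_{i+1}$ for $i<d$ and $x_d=N_2+\cdots+N_d-N_1$ perform a walk satisfying \ref{H1}--\ref{H4}. Its steps $v_1,\ldots,v_d$ form a basis of $\R^d$, so the variables $y_k=p_ke^{\langle\theta,v_k\rangle}$ identify $\Gamma$ with the open simplex. For $i<d$, we have $A_i=\{y_i>y_{i+1}\}$, and $\sigma_i$ exchanges $y_i$ and $y_{i+1}$. Moreover $A_d=\{y_1<\frac12\}$ and
\[
\sigma_dy=\Bigl(1-y_1,\frac{y_1y_2}{1-y_1},\ldots,\frac{y_1y_d}{1-y_1}\Bigr).
\]
The pair $\{1,d\}$ is singular. The above formulas show that the other pairs are periodic, with $m_{i,i+1}=3$ for $i\leq d-2$ and $m_{ij}=2$ otherwise. For initial scores $N$ satisfying \eqref{eq:ballot}, the required probability is therefore
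\[
\sum_{w\in W}(-1)^{\ell(w)}\prod_{k=1}^d\Bigl(\frac{(wp)_k}{p_k}\Bigr)^{N_k}.
\]
For $d=3$, $W$ is the $(2,3,\infty)$ triangle group $\mathrm{PGL}_2(\Z)$.

\part{The exact range of the compensation approach}
\label{part:converse}

\section{Presentation of the converse}

\subsection{Statement of the results}
A function $F$ on $\Z_{>0}^d$ is a \emph{product-form series} if
\begin{equation}\label{eq:series}
F(x)=\sum_{\alpha\in\mathcal B}c_\alpha\alpha^x,\qquad\sum_{\alpha\in\mathcal B}|c_\alpha\alpha^{\one}|<\infty,
\end{equation}
where the $c_\alpha$ are non-zero complex numbers, $\mathcal B\subset(\mathbb C^*)^d$ is bounded and at most countable, and $\mathcal B\setminus\R^d$ has no accumulation point in $(\mathbb C^*)^d$. Some restriction on the non-real bases is needed: without it, every sequence of at most exponential growth would be such a series in one variable \cite{BSZ}. Product-form series form a vector space, which is stable under multiplication by $e^{\langle\eta,x\rangle}$ for $\eta\in\R^d$.

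\begin{thm}\label{thm:converse}
Under \ref{H1}--\ref{H4}, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} The walk is a Coxeter walk.
\item\label{it:b} The function $h_\theta$ is a product-form series for every $\theta\in\mathcal C$.
\item\label{it:c} The function $h_\theta$ is a product-form series for all $\theta$ in a subset of $\mathcal C$ of positive surface measure.
\end{enumerate}
In this case, \eqref{eq:weyl} is the only expansion of $h_\theta$ of the form \eqref{eq:series}.
\end{thm}

The main step concerns a single harmonic function.

\begin{thm}\label{thm:pointwise}
Let $\theta\in\mathcal C$. If $h_\theta$ is a product-form series, then every pair is singular or closes at $\theta$. For $d=2$ the converse holds, and if the pair closes at $\theta$ in $m$ steps, then $h_\theta$ is a sum of $2m$ product forms.
\end{thm}

Together with Proposition~\ref{prop:angle}, this gives an explicit answer for small steps.

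\begin{cor}
The escape probability of a walk in the quarter plane with steps in $\{-1,0,1\}^2$ is a product-form series if and only if the walk is singular, or $\Gamma$ is compact and $\pi/\Theta(\Gamma)$ is an integer.
\end{cor}

For example, take the Kreweras steps $(1,1)$, $(-1,0)$, $(0,-1)$. The group permutes the three tilted step probabilities, and $\mathcal C$ is the set where the first one is the largest. So $\Theta(\Gamma)=2\pi/3$, and there is no product-form series although the group is finite.

\subsection{Preliminary facts on bounded series}

\begin{lem}\label{lem:bounded}
Let $F$ be as in \eqref{eq:series}, and assume that $F$ is bounded on $\Z_{>0}^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:disc} We have $|\alpha_i|\leq1$ for all $\alpha\in\mathcal B$ and all $i$.
\item\label{it:limit} If $F(x)$ has a limit as $x_i\to\infty$ for all values of the other coordinates, then this limit is the subseries indexed by $\{\alpha\in\mathcal B:\alpha_i=1\}$. In particular, it is a product-form series in the other coordinates.
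\item\label{it:iterated} If $d=2$ and both iterated limits $\lim_{x_1\to\infty}\lim_{x_2\to\infty}F$ and $\lim_{x_2\to\infty}\lim_{x_1\to\infty}F$ exist, then they are equal.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that some $\beta\in\mathcal B$ has a coordinate of modulus larger than $1$. Choose $k\in\Z_{>0}^d$ such that $\lambda:=\beta^k$ satisfies $|\lambda|>1$. For $x\in\Z_{>0}^d$ and small $z$,
\begin{equation}\label{eq:gf}
\sum_{n\geq0}F(x+nk)z^n=\sum_{\alpha\in\mathcal B}\frac{c_\alpha\alpha^x}{1-\alpha^kz}.
\end{equation}
The left-hand side is holomorphic in the unit disc. Only finitely many non-real $\alpha\in\mathcal B$ satisfy $|\alpha^k|\geq\frac12$, so the non-real bases contribute a meromorphic function in the disc. For real $\alpha$ we have
\begin{equation}\label{eq:im}
|1-\alpha^kz|\geq|\mathrm{Im}\,z|/|z|,
\end{equation}
so the real bases contribute a function which is holomorphic off $\R$. Hence \eqref{eq:gf} holds in the unit disc, away from $\R$ and from a finite set.

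Multiply \eqref{eq:gf} by $1-\lambda z$, take $z=(1+\sqrt{-1}\,\epsilon)/\lambda$, and let $\epsilon\downarrow0$. Dominated convergence applies by \eqref{eq:im}, and gives
\[
\sum_{\alpha\in\mathcal B:\,\alpha^k=\lambda}c_\alpha\alpha^x=0,\qquad x\in\Z_{>0}^d.
\]
Thus the finite complex measure $\nu=\sum_{\alpha^k=\lambda}c_\alpha\alpha^{\one}\delta_\alpha$ annihilates all polynomials. It is carried by the union of a compact subset of $\R^d$ and a finite set $Z$ of non-real points. If a polynomial $P$ vanishes on $Z$, then $P\nu=0$ by the Weierstrass approximation theorem. Since $P$ can be chosen non-zero at any given real point, $\nu$ is carried by $Z$, and then $\nu=0$ by interpolation. This contradicts $c_\beta\neq0$ and proves \ref{it:disc}.

For \ref{it:limit}, take Ces\`aro means in $x_i$ and use \ref{it:disc} with dominated convergence. By \ref{it:limit} applied twice, both limits in \ref{it:iterated} equal the coefficient of the base $(1,1)$.
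\end{proof}

The expansion \eqref{eq:series} is unique. Indeed, a series with sum zero remains bounded after multiplication by any exponential, so by \ref{it:disc} it has no terms.

\section{An obstruction in the quarter plane}\label{sec:obstruction}

In this section $d=2$. We run the compensation procedure for as long as both staircases descend. If they stop without meeting, the remainder has the following form, which is never a product-form series.

\begin{lem}\label{lem:obstruction}
Let $r\in\Gamma$ satisfy $\nabla\Lambda(r)\leq0$, and let $\delta>0$ and $i\in\{1,2\}$. Then
\[
R(x)=\EE\bigl(e^{r_iY_i}-e^{(r_i-\delta)Y_i},\tau_x<\infty\bigr)
\]
is not a product-form series.
\end{lem}

\begin{proof}
Take $i=1$. The integrand vanishes if $Y_1=0$, and otherwise $Y_2=0$. It therefore equals $e^{\langle r,Y\rangle}(1-e^{-\delta Y_1})$, and
\[
G(x):=e^{-\langle r,x\rangle}R(x)=\EE_r\bigl(1-e^{-\delta Y_1}\bigr)\in[0,1].
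\]
Under $\PP_r$, both coordinates of the walk have non-positive drift, so each of them hits zero almost surely. If $x_2$ is fixed and $x_1\to\infty$, the walk eventually exits through the wall $x_2=0$, and $Y_1\to\infty$. Hence $G(x)\to1$. If $x_1$ is fixed and $x_2\to\infty$, then eventually $Y_1=0$, so $G(x)\to0$. The two iterated limits of $G$ differ, and Lemma~\ref{lem:bounded}\ref{it:iterated} concludes the proof.
\end{proof}

\begin{prop}\label{prop:plane}
Assume that the pair $\{1,2\}$ is not singular. Then $h_0$ is a product-form series if and only if the pair closes at $0$. If it closes in $m$ steps, then $h_0$ is a sum of $2m$ product forms.
\end{prop}

\begin{proof}
Let $m\geq1$ be the largest integer such that the first $m$ moves of both staircases issued from $0$ are descending. It is finite by Lemma~\ref{lem:pairs}\ref{it:sing}.

\smallskip
\emph{The two staircases.} Write $\varphi=\varphi_1^-$ and $\chi=\varphi_2^-$, set $a_0=b_0=0$, and for $1\leq k\leq m$ put
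\[
a_k=\varphi(b_{k-1}),\qquad b_k=\chi(a_{k-1}).
\]
The points reached after $k$ moves are, in some order,
\[
p^k=(a_k,b_{k-1})\in A_1^-\qquad\text{and}\qquad q^k=(a_{k-1},b_k)\in A_2^-.
\]
For $k<m$ we have $p^k\in A_2$ and $q^k\in A_1$. By implicit differentiation, $\varphi'(b_{k-1})$ has the sign of $\partial_2\Lambda(p^k)$, and $\chi'(a_{k-1})$ has the sign of $\partial_1\Lambda(q^k)$.

We have $a_1<a_0$ and $b_1<b_0$. If $2\leq k\leq m$, $a_{k-1}<a_{k-2}$ and $q^k\in A_1$, then the convex function $\chi$ is increasing to the right of $a_{k-1}$, so $b_k<b_{k-1}$. The symmetric statement holds for $\varphi$. By induction, $a_k<a_{k-1}$ and $b_k<b_{k-1}$ for $k<m$, and
\begin{equation}\label{eq:interlace}
\partial_1\Lambda(q^m)>0\quad\Longrightarrow\quad b_m<b_{m-1}.
\end{equation}

\smallskip
\emph{The remainders.} Consider the finite sum
\[
F(x)=1+\sum_{k=1}^{m-1}(-1)^k\bigl(e^{\langle p^k,x\rangle}+e^{\langle q^k,x\rangle}\bigr)+(-1)^me^{\langle p^m,x\rangle}.
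\]
It telescopes on both walls: if $y_1=0$ or $y_2=0$, then $F(y)=(-1)^m(e^{a_my_1}-e^{a_{m-1}y_1})$. None of the points $p^k,q^k$ lies in $\mathcal C$, so \eqref{eq:exit} gives
\begin{equation}\label{eq:remainder}
(-1)^m\bigl(F(x)-h_0(x)\bigr)=R_1(x):=\EE\bigl(e^{a_mY_1}-e^{a_{m-1}Y_1},\tau_x<\infty\bigr).
\end{equation}
If $p^m$ is replaced by $q^m$ in the last term of $F$, the same identity holds with
\[
R_2(x):=\EE\bigl(e^{b_mY_2}-e^{b_{m-1}Y_2},\tau_x<\infty\bigr)
\]
in place of $R_1$. If the pair closes at $0$, it does so in $m$ steps and $p^m=q^m$. Then $a_m=a_{m-1}$, and \eqref{eq:remainder} gives $h_0=F$, a sum of $2m$ terms.

\smallskip
\emph{The converse.} Suppose that $h_0$ is a product-form series. Then so are $\pm R_1$ and $\pm R_2$. By the maximality of $m$, and after exchanging the coordinates if necessary, we may assume that $\partial_2\Lambda(p^m)\leq0$. Thus $\nabla\Lambda(p^m)\leq0$. Lemma~\ref{lem:obstruction} with $r=p^m$, applied to $R_1$ and to $-R_2$, shows that
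\[
a_m\leq a_{m-1}\qquad\text{and}\qquad b_{m-1}\leq b_m.
\]
By \eqref{eq:interlace}, $\partial_1\Lambda(q^m)\leq0$, so $\nabla\Lambda(q^m)\leq0$ as well. Lemma~\ref{lem:obstruction} with $r=q^m$, applied to $-R_1$ and to $R_2$, gives the two reverse inequalities. Hence $p^m=q^m$, and the pair closes at $0$.
\end{proof}

\section{Identification of the models}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Fix $i\neq j$. Under $\PP_\theta$, the planar walk $(S_i,S_j)$ has Laplace transform $(a,b)\mapsto\Lambda(\theta+ae_i+be_j)$ and satisfies \ref{H1}--\ref{H4}. Its staircases issued from $0$ are translates of those of the pair $\{i,j\}$ issued from $\theta$.

If $h_\theta$ is a product-form series, then $\PP_\theta(\tau_x=\infty)$ is a bounded one. Let the coordinates $x_k$ with $k\neq i,j$ tend to infinity one after the other. Since $\inf_nS_k(n)$ is finite $\PP_\theta$-almost surely, the limit is the escape probability of the planar walk. It is a product-form series by Lemma~\ref{lem:bounded}\ref{it:limit}. By Proposition~\ref{prop:plane}, the pair is singular or closes at $\theta$.

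For $d=2$, the converse follows from Theorem~\ref{thm:weyl} if the pair is singular, and from Proposition~\ref{prop:plane}, applied under $\PP_\theta$, otherwise.
\end{proof}

It remains to propagate the closing condition.

\begin{lem}\label{lem:propagation}
If $\{i,j\}$ closes in $m$ steps at every point of a subset of $A_i\cap A_j$ of positive surface measure, then it is periodic.
\end{lem}

\begin{proof}
The analytic map $(\sigma_i\sigma_j)^m$ is the identity on a set of positive measure, hence on the connected manifold $\Gamma$. So the two staircases always meet after $m$ moves. Let $V$ be the set of points of $A_i\cap A_j$ for which the first $m$ moves of both staircases are descending. It is open and non-empty, and we must show that $V=A_i\cap A_j$.

First, $A_i\cap A_j$ is connected. By Lemma~\ref{lem:pairs}\ref{it:compact} and \ref{H3}, every section of $D$ which meets its interior is a compact, smooth, strictly convex body. Send a point of $A_i\cap A_j$ to its $d-2$ other coordinates together with the argument of $(\partial_i\Lambda,\partial_j\Lambda)$. This is a continuous bijection onto the product of an open convex subset of $\R^{d-2}$ with $(0,\pi/2)$. By invariance of domain, it is a homeomorphism.

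Second, $V$ is closed in $A_i\cap A_j$. Let $\theta^0\in A_i\cap A_j$ be a limit of points of $V$, and let $(\theta^k)_{k\geq0}$ be one of its staircases. By continuity, $\theta^{k+1}\leq\theta^k$ for $k<m$. Suppose that equality occurs, and let $k\geq1$ be the first index where it does. The staircase then retraces its steps: $\theta^{k+1+n}=\theta^{k-n}$ for $0\leq n\leq k$. If $k\leq m-2$, this contradicts $\theta^{k+2}\leq\theta^{k+1}$. If $k=m-1$, it gives $\theta^{2m-1}=\theta^0=\theta^{2m}$, so $\theta^0$ is fixed by $\sigma_i$ or $\sigma_j$, which is also impossible. Hence $\theta^0\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For a Coxeter walk, the bases in \eqref{eq:weyl} are real, distinct and bounded, by Proposition~\ref{prop:tits}. So \ref{it:a} implies \ref{it:b}, which clearly implies \ref{it:c}.

Assume \ref{it:c}, and let $\{i,j\}$ be a non-singular pair. By Theorem~\ref{thm:pointwise}, it closes at every point of a set of positive measure. The number of steps takes countably many values, so it is constant on a subset of positive measure. By Lemma~\ref{lem:propagation}, the pair is periodic. This proves \ref{it:a}. Uniqueness of the expansion was noted after Lemma~\ref{lem:bounded}.
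\end{proof}

\begin{rem}\label{rem:large}
For positive bases, as in the construction of \cite{HRT}, the assumption of small negative jumps is itself necessary. Suppose that the drift is interior and that the smallest value of some $X_i$ is $-L$, with $2\leq L<\infty$. If $h_0$ were a product-form series with bases in $\R_{>0}^d$, then by Lemma~\ref{lem:bounded}\ref{it:limit} the one-dimensional escape probability $h(x)=\PP(x+S_i(n)>0\text{ for all }n)$ would be a series with positive bases. Its generating function would then extend holomorphically to $\mathbb C\setminus\R_{>0}$.

Let $H$ be the (defective) depth of the first strict descent of $S_i$ below $0$, and set $\kappa(z)=\EE(z^H,H<\infty)$. Decomposing the infimum of $S_i$ into ladder heights gives
\[
\sum_{x\geq1}h(x)z^x=\frac{z\,(1-\kappa(1))}{(1-z)(1-\kappa(z))}.
\]
The polynomial $\kappa$ has degree $L$, non-negative coefficients and no constant term. So $1-\kappa$ has a single positive root, which is simple. Its other $L-1$ roots are poles outside $\R_{>0}$, a contradiction.
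\end{rem}

\end{document}
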